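\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\im}{Im}

\title{Delaunay angles, integer lattices\\ and the K\"ahler volume form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
David and Eynard proved that the Lebesgue measure on the circle intersection
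angles of Delaunay triangulations is the volume form of a K\"ahler metric,
whose prepotential is minus a sum of hyperbolic volumes. We give a short proof,
based on two facts: (1) in terms of the angles of the triangles, the K\"ahler
form is a constant integer form of determinant one; (2) this property survives
the passage from triangle angles to edge angles. The same argument expands the
measure over spanning trees. The original statement of that expansion omits some
terms, which we restore.
\end{abstract}

\tableofcontents

\section{Introduction}

Comparing random planar maps with Polyakov's 2d gravity \cite{Pol} requires a way
of drawing the maps in the plane. David and Eynard \cite{DE} used Rivin's
correspondence \cite{Riv} between Delaunay triangulations and their patterns of
circle intersection angles. The Lebesgue measure on these angles then becomes a
measure on configurations of points. Their central result, Theorem~2.6 of
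\cite{DE}, is that its density is the determinant of a K\"ahler metric.
Charbonnier, David and Eynard \cite{CDE} later related this metric to the
Weil--Petersson form, and David and Scott \cite{DS} studied the determinant near
isoradial graphs. Both papers take the theorem from \cite{DE}.

The proof in \cite{DE} factorizes the Jacobian and the metric through
vertex--edge and edge--edge matrices. It then needs a quadratic identity between
these matrices, a second factorization of the edge--edge matrix, and two
determinants computed by expansion over permutations, one of them through
perfect matchings of a dual forest.

In this article we work with the angles at the corners of the triangles, and
these computations are no longer needed. In corner variables the K\"ahler form
is a sum of standard $2\times2$ blocks, one for each face. The edge angles are
obtained from the corner angles by a symplectic reduction. We observe that this
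reduction can be performed over the integers. The K\"ahler form, written in edge
angles, is therefore an integer matrix with an integer inverse. Its Pfaffian is
$\pm1$, and this is the theorem. The argument applies to all positions of the
points and all choices of the three fixed ones.

Several ingredients come from earlier work. The expression of the K\"ahler form
in corner angles appears in \cite[\S3.2]{CDE}. Corner angles are also the
variables of Rivin's variational principle \cite{Riv}. Attaching a skew lattice
of rank two to each ideal tetrahedron is an idea of Neumann and Zagier
\cite{NZ,Neu}. Over the reals, our reduction has the same linear algebra as
Kashaev's description of Teichm\"uller space \cite{Kas}. The unimodularity that we
obtain is known in other forms: it is Lemma~4.2 of \cite{DE}, it is the genus
zero case of a normal form that Bonahon and Liu derive from a branched cover
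\cite[\S2]{BL}, and it is close to Kontsevich's computation of the volume form
on ribbon graphs \cite[App.~C]{Kon}. Our contribution is the direct argument
below, which relies on none of these results. Statements of \cite{DE} are quoted
from its arXiv version.

\section{Presentation of the results}

\subsection{Triangulations and angles}

Let $T$ be a simplicial triangulation of the oriented sphere, with vertex set
$\cV=\{1,\dots,N+3\}$, $N\ge1$, and with a set $\cE$ of $3N+3$ edges. A face is
written $f=(u,v,w)$ in positive cyclic order. The vertices are placed at distinct
points $z_v$ of the Riemann sphere. The points $z_1,z_2,z_3$ are fixed, and need
not form a face. One of them may be at infinity; in that case we read
$z_\infty-z_v$ as $1$ and $z_v-z_\infty$ as $-1$. We call $T$ \emph{Delaunay}
if, for each face, the open disc to the left of its oriented circumcircle
contains none of the points.

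The angle of the face $f=(u,v,w)$ at the corner $u$, and the angle of the edge
$e=uv$ between the faces $f=(u,v,w)$ and $f'=(v,u,w')$, are defined modulo $2\pi$ by
\begin{equation}\label{angles}
\alpha_{f,u}=\arg\frac{z_w-z_u}{z_v-z_u},\qquad
\theta_e=\pi-\alpha_{f,w}-\alpha_{f',w'} .
\end{equation}
Thus $\pi-\theta_e$ is the argument of a cross-ratio, and $\theta_e$ is M\"obius
invariant. The ratios in \eqref{angles} have product $-1$ around a face and $1$
around a vertex, so
\begin{equation}\label{sums}
\sum_{v\in f}d\alpha_{f,v}=0,\qquad \sum_{f\ni v}d\alpha_{f,v}=0 .
\end{equation}

\subsection{The measure $\cD$}

Following \cite{DE}, choose a set $\cE_0$ of $2N$ edges whose complement is a
connected spanning subgraph with a single cycle, of odd length. For instance,
the complement can be the boundary of a face with trees attached.

\begin{definition}
The density $\cD_T$ of the angle measure is the Jacobian defined by
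\begin{equation}
\Big|\bigwedge_{e\in\cE_0}d\theta_e\Big|=\cD_T(z)\prod_{v=4}^{N+3}d^2z_v,
\qquad d^2z=\frac{\ii}{2}\,dz\wedge d\bar z .
\end{equation}
\end{definition}

\subsection{$\cD$ as a K\"ahler volume form}

The signed volume of the ideal tetrahedron over $f=(u,v,w)$ is the
Bloch--Wigner function of its shape,
\begin{equation}\label{vol}
\Vol(f)=\im\mathrm{Li}_2(\zeta)+\ln|\zeta|\,\arg(1-\zeta),\qquad
\zeta=\zeta_f=\frac{z_w-z_u}{z_v-z_u}.
\end{equation}
This function is real analytic for $\zeta\neq0,1$. If $f$ has a vertex at
infinity, then $\Vol(f)=0$.

\begin{definition}
The prepotential, the $N\times N$ Hermitian matrix $D$ (with $u,v\geq4$) and its
2-form are
\[
\mathcal A_T=-\sum_f\Vol(f),\qquad
D_{u\bar v}=\frac{\partial^2\mathcal A_T}{\partial z_u\,\partial\bar z_v},\qquad
\Omega=\ii\sum_{u,v}D_{u\bar v}\,dz_u\wedge d\bar z_v .
\]
\end{definition}

Note that $\Omega^N/N!=2^N\det D\,\prod_v d^2z_v$. The main theorem is the following.

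\begin{theorem}[David--Eynard]\label{main}
For every $T$ and all positions of the points,
\begin{equation}\label{top}
\frac{\Omega^N}{N!}=\pm\bigwedge_{e\in\cE_0}d\theta_e ,
\end{equation}
with a sign independent of the positions. If $T$ is Delaunay, then $D\ge0$ and
\begin{equation}\label{DE}
\cD_T(z)=2^N\det D .
\end{equation}
\end{theorem}

The proof occupies Sections~\ref{sbasis}--\ref{smain}. Remark~\ref{kahler} adds
that $D$ is generically definite and is continuous across flips.

\subsection{Spanning trees representation of $\cD$}

A \emph{rooted forest} is a set of $N$ edges that splits $\cV$ into three trees,
each containing one fixed vertex. Its edges are oriented towards the fixed
vertices. A pair $(\cI,\cI')$ of disjoint rooted forests is \emph{admissible} if
every connected component of the graph $(\cV,\cE\setminus(\cI\cup\cI'))$ contains
an odd cycle. We write $k$ for the number of these components.

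\begin{theorem}\label{trees}
If $T$ is Delaunay and all the points are finite, then
\begin{equation}\label{expansion}
\cD_T(z)=\frac1{(2\ii)^N}\sum_{(\cI,\cI')\ \mathrm{admissible}}\epsilon\;2^{k-1}
\prod_{(v\to v')\in\cI}\frac1{z_v-z_{v'}}
\prod_{(v\to v')\in\cI'}\frac1{\bar z_v-\bar z_{v'}},
\end{equation}
where the signs $\epsilon=\epsilon(\cI,\cI')=\pm1$ are given by \eqref{sign}.
\end{theorem}

When the fixed vertices form a face, the terms with $k=1$ are exactly the
triangle rooted 3-trees of \cite{DE}. Theorem~2.3 of \cite{DE} keeps only these
terms. We show in Section~\ref{socta} that this is incorrect for the octahedron,
whatever signs are chosen. The omission comes from Theorem~2.1 of \cite{DE},
which overlooks the bases of edges with disconnected complement. It does not
affect \eqref{DE}.

\section{Proofs of the results}

\subsection{Integer coordinates from a basis of edges}\label{sbasis}

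Consider the lattice of integer variations of the edge angles,
\[
\Gamma=\Big\{\gamma\in\Z^{\cE}:\ \sum_{e\ni v}\gamma_e=0\ \text{ for all }v\Big\}.
\]

\begin{lemma}\label{index}
The lattice $\Gamma$ has rank $2N$. Let $I$ be a set of $2N$ edges such that
$(\cV,\cE\setminus I)$ has $k$ components. The restriction map $\Gamma\to\Z^I$ has
determinant $\pm2^{k-1}$ if every component contains an odd cycle, and $0$
otherwise. In particular, the $\gamma_e$ with $e\in\cE_0$ identify $\Gamma$ with
$\Z^{2N}$.
\end{lemma}

\begin{proof}
For $S\subset\cE$, let $L_S\subset\Z^{\cV}$ be generated by the elements $[u]+[v]$
with $uv\in S$. Neighbours are opposite in $\Z^{\cV}/L_S$, so each component of
$(\cV,S)$ contributes to this quotient a factor $\Z/2$ if it has an odd cycle,
and $\Z$ otherwise. Hence $L_{\cE}$ has index $2$, and the kernel $\Gamma$ of the
surjection $\Z^{\cE}\to L_{\cE}$ has rank $2N$. For $S=\cE\setminus I$, the
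cokernel of the restriction map is $\Z^{\cE}/(\Gamma+\Z^S)\simeq L_{\cE}/L_S$. Its
order is $2^{k-1}$ in the first case and infinite in the second.
\end{proof}

\subsection{The K\"ahler form of one triangle}

\begin{lemma}\label{triangle}
For a face $f=(u,v,w)$ with finite vertices and shape $\zeta$,
\begin{equation}\label{one}
-\ii\,\partial\bar\partial\Vol(f)
=\frac{\im\zeta}{|\zeta(1-\zeta)|^2}\,d^2\zeta
=d\alpha_{f,v}\wedge d\alpha_{f,u}.
\end{equation}
If $f$ has a vertex at infinity, the first and last expressions both vanish.
\end{lemma}

\begin{proof}
Since $\mathrm{Li}_2'(\zeta)=-\ln(1-\zeta)/\zeta$, differentiating \eqref{vol} gives
\[
\partial_\zeta\Vol=\frac{\ii}{2}\Big(\frac{\ln|\zeta|}{1-\zeta}
+\frac{\ln|1-\zeta|}{\zeta}\Big),\qquad
\partial_{\bar\zeta}\partial_\zeta\Vol=-\frac{\im\zeta}{2|\zeta(1-\zeta)|^2}.
\]
As $\zeta$ is holomorphic in the $z_v$, this is the first equality. For the
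second, $\alpha_{f,u}=\arg\zeta$ and $\alpha_{f,v}=-\arg(1-\zeta)$, and with
$\zeta=x+\ii y$ we have
\[
d\arg\zeta\wedge d\arg(1-\zeta)
=\frac{x\,dy-y\,dx}{|\zeta|^2}\wedge\frac{(x-1)\,dy-y\,dx}{|1-\zeta|^2}
=\frac{y\,dx\wedge dy}{|\zeta(1-\zeta)|^2}.
\]
Finally, an angle at infinity is constant, so the other two angles of its face
have opposite differentials.
\end{proof}

\subsection{From corner angles to edge angles}

Let $\Lambda$ be the lattice of integer weights $a=(a_{f,v})$ on the corners
whose sum in each face is zero. Let $\Lambda_0\subset\Lambda$ consist of those
whose sum around each vertex is also zero. Formulas \eqref{one} and
\eqref{angles} suggest the alternating form $\omega$ on $\Lambda$ and the map
$p:\Lambda\to\Z^{\cE}$ given by
\[
\omega(a,b)=\sum_{f=(u,v,w)}\big(a_{f,v}b_{f,u}-a_{f,u}b_{f,v}\big),\qquad
(pa)_e=-a_{f,w}-a_{f',w'} ,
\]
where $(f,w)$ and $(f',w')$ are the two corners opposite $e$. The term of a face
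does not depend on which vertex is listed first. The form $\omega$ is a direct sum
of standard forms on $\Z^2$, so every integer linear form on $\Lambda$ is
$\omega(b,\cdot)$ for some $b\in\Lambda$.

A face $f=(u,v,w)$ contributes $-a_{f,w}-a_{f,u}=a_{f,v}$ to
$\sum_{e\ni v}(pa)_e$. Therefore $\Lambda_0=p^{-1}(\Gamma)$.

\begin{proposition}\label{reduction}
The formula $B(pa,pb)=\omega(a,b)$, for $a,b\in\Lambda_0$, defines an integer
alternating form $B$ on $\Gamma$, and $\Pf B=\pm1$.
\end{proposition}

\begin{proof}
\emph{(a) The map $p$ sends $\Lambda_0$ onto $\Gamma$.} Weights $1$ and $-1$ on
two corners of a face are sent to the difference of two of its sides. Since $T$
is connected, these differences generate all the elements of $\Z^{\cE}$ with total
sum zero. The elements of $\Gamma$ have total sum zero, as one sees by adding
their vertex conditions.

\smallskip
\emph{(b) The $\omega$-orthogonal of $\ker p$ is $\Lambda_0$.} Write the weight
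$a_{f,w}$ on the opposite oriented edge $u\to v$ of $f=(u,v,w)$. These numbers
add up to zero around each face, and $pa=0$ says that they change sign when an
edge is reversed. The sphere is simply connected, so $\ker p$ consists of the
gradients $a_{f,w}=h_v-h_u$, with $h\in\Z^{\cV}$. For such an $a$, the term of
$f$ in $\omega(a,b)$ is
\[
(h_u-h_w)b_{f,u}-(h_w-h_v)b_{f,v}=h_ub_{f,u}+h_vb_{f,v}+h_wb_{f,w}.
\]
Thus $\omega(a,b)=\sum_vh_v\sum_{f\ni v}b_{f,v}$, which vanishes for all $h$
exactly when $b\in\Lambda_0$.

\smallskip
\emph{(c) Conclusion.} By (a) and (b), $B$ is well defined. Let $e\in\cE_0$. The
integer linear form $a\mapsto(pa)_e$ equals $\omega(b,\cdot)$ for some
$b\in\Lambda$. It vanishes on $\ker p$, so $b\in\Lambda_0$ by (b). Hence
$pb\in\Gamma$, and $B(pb,\gamma)=\gamma_e$ for all $\gamma\in\Gamma$. In the
coordinates of Lemma~\ref{index}, this says that the integer matrix of $B$ has
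an integer inverse. So $(\Pf B)^2=\det B=1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{smain}

Extend $\omega$, $p$ and $B$ to real coefficients. By \eqref{sums}, $d\alpha$
takes its values in $\Lambda_0\otimes\mathbb R$, and by \eqref{angles},
$p(d\alpha)=d\theta$. For tangent vectors $\xi,\eta$, Lemma~\ref{triangle} and
Proposition~\ref{reduction} give
\begin{equation}\label{key}
\Omega(\xi,\eta)=\omega\big(d\alpha(\xi),d\alpha(\eta)\big)
=B\big(d\theta(\xi),d\theta(\eta)\big).
\end{equation}
In other words $\Omega=\frac12\sum_{e,e'\in\cE_0}B_{ee'}\,d\theta_e\wedge d\theta_{e'}$.
Therefore $\Omega^N/N!=\Pf B\,\bigwedge_{e\in\cE_0}d\theta_e$, which is \eqref{top}.

Now let $T$ be Delaunay. By \eqref{key}, $\Omega$ is M\"obius invariant, so to
prove $D\geq0$ we may assume $z_1=\infty$. No empty disc contains $\infty$, so
every face with finite vertices has $\im\zeta_f\ge0$. Then $D\ge0$ by
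\eqref{one}, and taking absolute values in \eqref{top} gives \eqref{DE}. \qed

\begin{remark}\label{kahler}
The same formulas give definiteness and continuity. Suppose that $T$ is Delaunay,
that no four points are cocyclic, and that $z_1=\infty$. The finite faces have
$\im\zeta_f>0$, so a null vector of $D$ preserves their shapes to first order.
These faces triangulate a disc containing all the finite vertices. The vector is
thus an infinitesimal similarity fixing $z_2$ and $z_3$, hence zero.

Reversing a face changes the sign of \eqref{one}. So the jump of $\Omega$ at a
flip is the form $\Omega$ of the tetrahedron on the four cocyclic points
involved. Formula \eqref{key} applies to this tetrahedron, since its proof does
not require any finite point to be fixed. The six forms $d\theta_e$ vanish along
the real hypersurface of cocyclic quadruples. They are therefore proportional
there, and the jump is zero.
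\end{remark}

\subsection{Proof of Theorem \ref{trees}}

For $e=uv$, let $\vartheta_e=\arg(z_u-z_v)$ modulo $\pi$. Then
$d\alpha_{f,u}=d\vartheta_{uw}-d\vartheta_{uv}$, and the term of $f=(u,v,w)$ in
$\omega(d\alpha,b)$ is
$-b_{f,w}\,d\vartheta_{uv}-b_{f,u}\,d\vartheta_{vw}-b_{f,v}\,d\vartheta_{wu}$.
Summing over the faces, we get
\[
B(d\theta,\gamma)=\sum_e\gamma_e\,d\vartheta_e\qquad(\gamma\in\Gamma).
\]
Choose a basis $\gamma^1,\dots,\gamma^{2N}$ of $\Gamma$ in which $\Pf B=1$. Since
$\det B=1$, the exterior product of the forms $B(d\theta,\gamma^j)$ equals that
of the coordinates of $d\theta$ in this basis. By \eqref{key} and \eqref{DE},
\[
\cD_T\prod_vd^2z_v=\frac{\Omega^N}{N!}
=\bigwedge_{j=1}^{2N}\ \sum_{e=uv}\frac{\gamma^j_e}{2\ii}
\Big(\frac{dz_u-dz_v}{z_u-z_v}-\frac{d\bar z_u-d\bar z_v}{\bar z_u-\bar z_v}\Big).
\]
On expanding, a nonzero term takes its holomorphic factors from a set $\cI$ of $N$
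edges and its antiholomorphic factors from a set $\cI'$ of $N$ edges. The forms
$dz_u-dz_v$, $uv\in\cI$, are independent exactly when $\cI$ contains no cycle and
no path between two fixed vertices, that is, when $\cI$ is a rooted forest. In
that case let $e_v=(v\to v')$ be the edge of $\cI$ leaving $v$. By triangularity,
$\bigwedge_v(dz_v-dz_{v'})=\bigwedge_vdz_v$. The same holds for $\cI'$, with
edges $e'_v$.

Each free vertex now contributes
$\frac1{2\ii}\cdot\frac{-1}{2\ii}\,dz_v\wedge d\bar z_v=\frac1{2\ii}\,d^2z_v$.
Hence the pair $(\cI,\cI')$ gives $(2\ii)^{-N}$ times the two products in
\eqref{expansion}, times the minor of $(\gamma^j_e)$ with columns
$e_4,e_4',\dots,e_{N+3},e'_{N+3}$. This minor vanishes if the forests share an
edge. Otherwise, by Lemma~\ref{index}, it vanishes unless the pair is admissible,
and then it is $\pm2^{k-1}$. This proves \eqref{expansion}, with
\begin{equation}\label{sign}
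\epsilon(\cI,\cI')=\operatorname{sign}\det
\big(\gamma^j_{e_4},\gamma^j_{e'_4},\dots,\gamma^j_{e_{N+3}},
\gamma^j_{e'_{N+3}}\big)_{1\le j\le2N}.
\end{equation}
\qed

\subsection{Example: the octahedron}\label{socta}

Let $T$ be the octahedron with opposite faces $123$ and $456$, joined by the edges
\[
\cI=\{42,53,61\},\qquad \cI'=\{43,51,62\}.
\]
The pair $(\cI,\cI')$ is admissible with $k=2$. The triangulation is Delaunay on
an open set of configurations, near the regular octahedron. An identity between
rational functions of $z$ and $\bar z$ on this set remains true when $z$ and
$\bar z$ are treated as independent variables.

Multiply the right side of \eqref{expansion} by
\[
(z_4-z_2)(z_5-z_3)(z_6-z_1)\,
(\bar z_4-\bar z_3)(\bar z_5-\bar z_1)(\bar z_6-\bar z_2),
\]
and let these six factors tend to zero. No other denominator vanishes, so only
the term $(\cI,\cI')$ survives, and the limit is $\pm2(2\ii)^{-3}$. For any linear
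combination of the terms with $k=1$, the limit is $0$. So $\cD_T$ is not such a
combination, and the terms with $k\geq2$ cannot be dropped.

\section{Conclusion}

The K\"ahler volume formula rests on one computation in a single triangle and
on the invertibility of an integer matrix. The topology of the sphere enters
the reduction through the fact that a closed cochain is a gradient. The minors
of a basis of the lattice $\Gamma$ then give the tree expansion, including the
terms with several odd cycles.

\end{document}
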